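# Exact Equilibria of Arctic Auctions with Non-Separable Costs: A Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Arctic product-mix auction, budget-constrained bidders buy divisible goods from a seller with convex supply costs. When the costs are piecewise linear and separable across goods, a rational competitive equilibrium exists and can be found in polynomial time. Garg, Lock and Vazirani asked whether these properties survive when costs couple the goods, as maturity and currency limits do in a sovereign debt exchange.

We answer this question for piecewise-linear convex costs. Rationality fails already for one joint cap on two goods. The complexity is decided by whether the seller ever trades off more than two goods at the margin. If he does not, as is the case for all substitutes costs, then an exact equilibrium can be computed in polynomial time. For every other cost function, auctions built from independent copies of it and goods in fixed supply can have prices whose minimal polynomials have exponential size. Deciding whether a bid wins in these auctions is PosSLP-complete, that is, as hard as simulating arbitrary computations with unit-cost exact arithmetic. We also prove PosSLP-completeness for Leontief Fisher markets, a basic case of the Eisenberg–Gale program.

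## 1 Introduction

The Arctic auction was devised so that owners of blocked Icelandic accounts could swap them for cash and bonds (Klemperer, 2018). Willems (2021) proposed it as a way of restructuring sovereign debt. Each bid states a budget and a value for every instrument on offer, and the seller states his cost of issuing any bundle. The task is to find prices at which every bid receives a bundle it demands and the seller maximizes profit.

Separable costs are now well understood. Garg, Lock and Vazirani (2026) proved that a rational equilibrium exists when each good has its own stepwise marginal cost curve, and computed one in polynomial time. Baldwin, Klemperer and Lock (2026) then obtained a strongly polynomial algorithm by a reduction to the costless auction, which had been solved by Garg, Taherijam and Vazirani (2026).

A sovereign's constraints are rarely separable. It cares about total foreign-currency debt, the amount falling due in a year, and average maturity. Garg, Lock and Vazirani close their paper by asking whether rationality and polynomial-time computability extend to such constraints. Approximation is no obstacle, because equilibria solve a convex program. The question concerns exact answers, including the most basic one: which bids win?

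This paper gives a dichotomy. As prices move, a seller with piecewise-linear costs switches from one bundle to an adjacent one. Call his cost function *pairwise* if every such switch changes the quantities of at most two goods. For pairwise costs we compute an exact equilibrium in polynomial time, even when the cost is given by an oracle. The prices may be irrational, but their algebraic degree is at most the number of bids. Conversely, *any one* cost function that is not pairwise makes winner determination PosSLP-complete, once independent copies of it may be sold alongside ordinary goods. PosSLP captures polynomial time with unit-cost exact arithmetic and is not known to lie in NP. So the pairwise costs form the largest tractable class of building blocks, unless PosSLP is in P.

The algorithm rests on a decomposition of the equilibrium. For pairwise costs, the conditions that hold with equality split the market into parts with one free parameter each. Together these parameters may generate a number field of exponential degree, so we cannot compute with all of them at once. We show that the seller's set of optimal bundles is a product over the same parts. No step then needs more than two parameters.

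The hardness proof has to make a convex market evaluate an arithmetic circuit. Influence in a market runs both ways, so the output of a gate disturbs its inputs, and a circuit can amplify a disturbance doubly exponentially. We encode numbers as tiny deviations from reference prices and build each gate from four mirrored copies of one gadget. The symmetry cancels every linear interaction exactly. The leading interaction that remains multiplies the inputs, and its effect on them is of higher order.

The classification applies to debt exchanges as follows.

**Nested limits.** Caps and convex penalties on a nested family of groups, such as instruments within maturity bands within currencies, give a pairwise cost. So do polymatroid constraints. All of these auctions can be solved exactly in polynomial time.

**Overlapping limits.** Three bonds under two overlapping caps already give a cost that is not pairwise. Two families of disjoint caps therefore suffice for PosSLP-completeness. The hardness needs many constraints: our algorithm also handles separable costs with any fixed number of arbitrary linear constraints, such as an average-maturity target and a currency limit.

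### 1.1 Related Work

The convex program we use is the dual of the quasi-linear version of the Eisenberg–Gale (1959) program; see Chen, Ye and Zhang (2007) and Cole et al. (2017). Jain and Vazirani (2010) studied which Eisenberg–Gale markets are rational, and Codenotti and Varadarajan (2004) showed that Leontief Fisher markets can be irrational. Devanur and Kannan (2008) computed exact equilibria when the number of goods is fixed. The algebraic hardness results for markets that we know of concern fixed-point problems such as exchange economies (Etessami and Yannakakis, 2010; Garg et al., 2017). Ours concern markets that are solved by a convex program.

Classifying agents by the directions in which their choices change is due to Baldwin and Klemperer (2019). Polyhedra whose edge directions have at most two nonzero entries were studied by Fujishige et al. (2004). Jain (2007) combined the ellipsoid method with Diophantine approximation to find rational equilibria, and we use the same tools for irrational ones.

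PosSLP was introduced by Allender et al. (2009). Simulating arithmetic by Taylor expansion at very small numbers follows Tarasov and Vyalyi (2008) and Miltzow and Schmiermann (2021). They impose the gates as nonlinear constraints, whereas all our constraints are linear. Our upper bound follows the pattern of Newton iteration and root separation used by Tiwari (1992) and by Etessami, Stewart and Yannakakis (2012). It relies on the quadratic programming algorithm of Cui, Li and Miao (2026).

### 1.2 Notation

Boldface denotes vectors, and $\mathbf e^j$ is the $j$th unit vector. We write $L$ for the input length and $\mathrm{poly}$ for a quantity bounded by a fixed polynomial in $L$. A rational number is *short* if its encoding length is $\mathrm{poly}$. To *compute* a real algebraic number means to give its minimal polynomial and an isolating interval. Standard facts (A1)–(A4) are stated in Appendix A.

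## 2 The Arctic Auction with Non-Separable Costs

There is a set $G$ of $n$ goods and a set $B$ of $m$ bids, also called buyers. Buyer $i$ has a budget $m_i\in\mathbb Q_{>0}$ and values $\mathbf u_i\in\mathbb Q^G_{\ge0}$. Every good has positive value for some buyer. At prices $\mathbf p>\mathbf 0$, buyer $i$ demands the bundles $\mathbf x_i\ge\mathbf 0$ that maximize $(\mathbf u_i-\mathbf p)\cdot\mathbf x_i$ subject to $\mathbf p\cdot\mathbf x_i\le m_i$.

Let $\alpha_i=\max_j u_{ij}/p_j$ be her maximum bang per buck, and put $\beta_i=1/\max\{1,\alpha_i\}$. Then she demands $\mathbf x_i$ if and only if

$$
x_{ij}>0\ \Rightarrow\ u_{ij}\beta_i=p_j,
\qquad\text{and}\qquad
\mathbf u_i\cdot\mathbf x_i\le m_i/\beta_i,\ \text{ with equality if }\beta_i<1. \tag{1}
$$

**Definition 1.** A *cost function* is a convex function $c:\mathbb R^G_{\ge0}\to\mathbb R\cup\{\infty\}$ whose epigraph is a rational polyhedron, and whose domain is bounded and contains both $\mathbf 0$ and a strictly positive vector. The seller's *profit* is $\Pi(\mathbf p)=\max_{\mathbf y}\,(\mathbf p\cdot\mathbf y-c(\mathbf y))$. His *supply set* $S(\mathbf p)$ is the set of maximizers.

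Call $\mathbf y$ a *corner* if $(\mathbf y,c(\mathbf y))$ is a vertex of the epigraph. The set $S(\mathbf p)$ is a polytope whose vertices are the optimal corners.

The cost is *explicit* if it is given as the value of a linear program, $c(\mathbf y)=\min\{\mathbf d\cdot\mathbf f: A\mathbf y+A'\mathbf f\le\mathbf b\}$. Section 3 needs only an oracle for linear optimization over the epigraph, with $L$ bounding the encoding length of its vertices.

**Definition 2.** A pair $(\mathbf p,\mathbf x)$ is a *competitive equilibrium* if every buyer $i$ demands $\mathbf x_i$ at $\mathbf p$ and $\sum_i\mathbf x_i\in S(\mathbf p)$.

Write $p_j(\boldsymbol\beta)=\max_i u_{ij}\beta_i$.

**Lemma 1.** *Equilibria exist, and all have the same vector $\boldsymbol\beta^*$. With $\mathbf p^*=\mathbf p(\boldsymbol\beta^*)$, the point $(\mathbf p^*,\boldsymbol\beta^*)$ solves*

$$
\min\ \Pi(\mathbf p)-\sum_i m_i\log\beta_i
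\quad\text{subject to}\quad u_{ij}\beta_i\le p_j,\quad 0<\beta_i\le1. \tag{2}
$$

*Every equilibrium allocation is also an equilibrium allocation at $\mathbf p^*$. Moreover, $\beta_i^*\ge2^{-\mathrm{poly}}$ for all $i$.*

*Proof.* The objective tends to infinity when a price grows or some $\beta_i$ tends to $0$, so an optimum exists. Strict convexity in $\boldsymbol\beta$ makes $\boldsymbol\beta^*$ unique. Since $\Pi$ is nondecreasing, $(\mathbf p^*,\boldsymbol\beta^*)$ is optimal.

Let $x_{ij}$ be the multiplier of $u_{ij}\beta_i\le p_j$. As $\partial\Pi(\mathbf p)=S(\mathbf p)$, the optimality conditions are (1) and $\sum_i\mathbf x_i\in S(\mathbf p)$. They force $\beta_i=1/\max\{1,\alpha_i\}$, because a buyer with $\beta_i<1$ buys something. So equilibria are exactly the optimal solutions together with their multipliers. A convex program has the same multipliers at all its optimal solutions. Finally, $\beta_i^*<1$ implies $m_i/\beta_i^*=\mathbf u_i\cdot\mathbf x_i\le2^{\mathrm{poly}}$. ∎

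**Definition 3.** A *trade-off* of $c$ is a line segment that equals $S(\mathbf p)$ for some $\mathbf p>\mathbf 0$. It *involves* the goods in which its two endpoints differ. The cost $c$ is *pairwise* if every trade-off involves at most two goods.

For $\mathbf p>\mathbf 0$, every edge of $S(\mathbf p)$ is a trade-off, since a small change of prices makes it the whole supply set.

Suppose goods are *substitutes* for the seller, so that raising one price never raises his supply of another good. Then no trade-off moves two goods in the same direction, and hence $c$ is pairwise. Examples include convex costs on nested groups, separable costs under a polymatroid constraint, and all other polyhedral $\mathrm M^\natural$-convex costs (Murota, 2003).

In contrast, take zero costs under the caps $y_1+y_2\le1$ and $y_2+y_3\le1$. At prices $(1,2,1)$ the supply set is the segment from $(1,0,1)$ to $(0,1,0)$, so this cost is not pairwise.

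For a fixed cost function $c$, let $\mathrm{Arctic}(c)$ be the following class of auctions. The goods are partitioned into blocks, and the total cost is the sum of the block costs. Each block is either a copy of $c$ or a single good with stepwise marginal costs. Bids are arbitrary.

The problem **Winner** asks whether a given bid receives a nonzero bundle in some equilibrium. The problem **PosSLP** asks whether a given straight-line program, starting from $1$ and using $+,-,\times$, computes a positive integer. We call a problem PosSLP-complete if it is equivalent to PosSLP under polynomial-time Turing reductions.

**Theorem 1.** *Let $c$ be a cost function.*

1. *If $c$ is pairwise, then for $\mathrm{Arctic}(c)$ one can compute an exact equilibrium and decide Winner in polynomial time.*
2. *Otherwise, Winner is PosSLP-complete for $\mathrm{Arctic}(c)$, and equilibrium prices can have minimal polynomials of exponential size.*

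Supply sets in $\mathrm{Arctic}(c)$ are products over the blocks, so the total cost is pairwise whenever $c$ is. Part 1 therefore follows from Theorem 3, in which the cost is part of the input and needs no block structure. Part 2 follows from Theorems 5 and 6.

### 2.1 Algebraic-Value Property of Competitive Equilibrium

Rationality fails in the smallest non-separable example. Take two goods with marginal costs $1$ and $2$ and the cap $y_1+y_2\le1$. Each good has one interested buyer, with value $3$ and budget $1$. Let $\varphi=(1+\sqrt5)/2$. At prices $(\varphi,\varphi+1)$ the seller earns the same positive margin on both goods, and total demand is $1/\varphi+1/(\varphi+1)=1$. This is an equilibrium, and by Lemma 1 its prices are the only equilibrium prices.

We now show that pairwise costs limit how irrational an equilibrium can be. Write $S^*=S(\mathbf p^*)$. The *tight equations* in the variables $(\mathbf p,\boldsymbol\beta)$ are:

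- those equations $u_{ij}\beta_i=p_j$ and $\beta_i=1$ that hold at $(\mathbf p^*,\boldsymbol\beta^*)$;
- the equation $(\mathbf y-\mathbf y')\cdot\mathbf p=c(\mathbf y)-c(\mathbf y')$ for each edge $[\mathbf y,\mathbf y']$ of $S^*$.

Let $\mathcal A$ be the affine space they define, and fix a vertex $\mathbf y^\circ$ of $S^*$.

**Lemma 2.** *For any cost function, $(\mathbf p^*,\boldsymbol\beta^*)$ minimizes $\mathbf y^\circ\cdot\mathbf p-\sum_i m_i\log\beta_i$ over the points of $\mathcal A$ with $\boldsymbol\beta>\mathbf 0$.*

*Proof.* Points of $\mathcal A$ near $(\mathbf p^*,\boldsymbol\beta^*)$ are feasible in (2). At these points all vertices of $S^*$ are equally profitable, because the edge graph of $S^*$ is connected. All other corners remain less profitable. So $\Pi(\mathbf p)=\mathbf y^\circ\cdot\mathbf p-c(\mathbf y^\circ)$ there. The point is thus a local minimum, and by convexity a global one. ∎

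**Theorem 2.** *If $c$ is pairwise, then $B\cup G$ can be partitioned into classes with the following properties.*

1. *Every tight equation involves only one class.*
2. *The coordinates of $(\mathbf p^*,\boldsymbol\beta^*)$ in one class have polynomial height and lie in a common number field of degree at most $m$.*
3. *$S^*$ is the product of its projections onto the classes.*

*Proof.* Every tight equation has at most two variables. Join two coordinates if they occur in a common tight equation. Each component of this graph contains a buyer, by the definition of $\mathbf p^*$.

Fix a component $C$, and let $\theta$ be the variable $\beta_i$ of one of its buyers. A spanning tree expresses each coordinate $v\in C$ as $a_v\theta+b_v$, with $a_v\ne0$ and $b_v$ short. If the remaining equations determine $\theta$, call $C$ *pinned*. Its coordinates are then short rationals. Otherwise the remaining equations hold for every $\theta$, and we call $C$ *free*. In this case Lemma 2 gives

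$$
\sum_{j\in C\cap G}y^\circ_j a_j=\sum_{i\in C\cap B}\frac{m_ia_i}{a_i\theta+b_i}. \tag{3}
$$

The right-hand side is strictly decreasing in $\theta$. Clearing denominators therefore gives a nonzero polynomial of degree at most $m$ with short coefficients.

Make each free component a class, and put all pinned components into one further class. Part 1 is immediate, and part 2 follows from (A1).

For part 3, take any $\mathbf q\in\mathbb R^G$ and a vertex $\mathbf y$ that maximizes $\mathbf q\cdot\mathbf y$ over $S^*$. Let $\mathbf q_C$ agree with $\mathbf q$ on class $C$ and vanish elsewhere. No edge at $\mathbf y$ improves $\mathbf q$, and each edge is supported in one class. Hence no edge at $\mathbf y$ improves $\mathbf q_C$, so $\mathbf y$ maximizes every $\mathbf q_C$. Thus $S^*$ has the same support function as the product of its projections. ∎

For separable costs, all $b_v$ in a free component vanish and (3) is linear in $1/\theta$. This recovers the rationality theorem of Garg, Lock and Vazirani.

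## 3 Solving Arctic Auctions with Pairwise Costs

**Theorem 3.** *Suppose the cost function is pairwise and given by an oracle. In polynomial time one can decide Winner and compute an equilibrium in which every price and quantity has algebraic degree at most $m$.*

### 3.1 Preliminaries

We need two tools. The first holds for every cost function.

**Lemma 3.** *The vectors $\boldsymbol\beta^*$ and $\mathbf p^*$ can be approximated to $b$ bits in time polynomial in $L$ and $b$.*

*Proof.* By Lemma 1, $\boldsymbol\beta^*$ minimizes $\Pi(\mathbf p(\boldsymbol\beta))-\sum_i m_i\log\beta_i$ over a box $[\beta_{\min},1]^B$ with $\beta_{\min}=2^{-\mathrm{poly}}$. The first term is convex because $\Pi$ is convex and nondecreasing. The second is strongly convex with modulus $\min_i m_i$. The ellipsoid method finds an $\varepsilon$-minimizer in time polynomial in $L$ and $\log(1/\varepsilon)$. That point is within $\sqrt{2\varepsilon/\min_i m_i}$ of $\boldsymbol\beta^*$. ∎

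The second is the rounding step of Grötschel, Lovász and Schrijver (1988).

**Lemma 4.** *Suppose $\mathbf z\in\mathbb R^d$ can be approximated as in Lemma 3. Given $M\le2^{\mathrm{poly}}$ and $\delta\ge2^{-\mathrm{poly}}$, one can find in polynomial time a rational $\hat{\mathbf z}$ with $\|\hat{\mathbf z}-\mathbf z\|_\infty\le\delta$ that satisfies every integer equation $\mathbf a\cdot\mathbf z=a_0$ with $\|\mathbf a\|_1\le M$ satisfied by $\mathbf z$.*

*Proof.* Put $\varepsilon=\min\{\delta/2,1/(4M)\}$ and $\bar q=2^{d^2}\varepsilon^{-d}$. Compute $\tilde{\mathbf z}$ within $\varepsilon/\bar q$ of $\mathbf z$. Simultaneous Diophantine approximation (A3) gives an integer $1\le q\le\bar q$ and an integer vector $\mathbf w$ with $\|q\tilde{\mathbf z}-\mathbf w\|_\infty\le\varepsilon$. Then $\|q\mathbf z-\mathbf w\|_\infty\le2\varepsilon$. The integer $\mathbf a\cdot\mathbf w-qa_0$ has absolute value at most $1/2$, so it is zero. Take $\hat{\mathbf z}=\mathbf w/q$. ∎

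### 3.2 An Overview of the Algorithm

The algorithm first finds rational prices with the same ties as $\mathbf p^*$. These give access to the rational polytope

$$
Q=\Big\{\mathbf x\ge\mathbf 0:\ x_{ij}=0\text{ unless }u_{ij}\beta_i^*=p_j^*,\quad \mathbf u_i\cdot\mathbf x_i\le m_i\text{ if }\beta_i^*=1,\quad \sum_i\mathbf x_i\in S^*\Big\}.
$$

By (1) and Lemma 1, the equilibrium allocations are the points of $Q$ with $\mathbf u_i\cdot\mathbf x_i=\xi_i^*:=m_i/\beta_i^*$ for all buyers with $\beta_i^*<1$. Only these targets can be irrational, and we meet them one class at a time.

For a class $C$, let $\boldsymbol\xi_C$ be the vector of targets of its buyers with $\beta_i^*<1$. Let $R_C$ be the image of $Q$ under the map that lists $\mathbf u_i\cdot\mathbf x_i$ for these buyers.

**Algorithm 1.** Solving Arctic auctions with pairwise costs.

1. Round $(\mathbf p^*,\boldsymbol\beta^*)$ to a rational point $(\hat{\mathbf p},\hat{\boldsymbol\beta})$ by Lemma 4.
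2. From this point and the affine hull of $S(\hat{\mathbf p})$, determine $Q$ and the classes.
3. For each class $C$:
   - Round $\boldsymbol\xi_C$ to a rational point $\hat{\boldsymbol\xi}_C$ by Lemma 4.
   - Find affinely independent vertices $\mathbf r^k$ of $R_C$ whose convex hull contains $\hat{\boldsymbol\xi}_C$, and rational preimages $\mathbf x^k\in Q$.
   - Give the buyers in $C$ their bundles from $\sum_k\lambda_k\mathbf x^k$, where the $\lambda_k$ are the barycentric coordinates of the unrounded $\boldsymbol\xi_C$.
4. Return $\mathbf p^*$ and the allocation, recovering each entry from an approximation by (A2).

### 3.3 Correctness and Running Time

We check the two roundings in turn.

**Lemma 5.** *For suitable $M$ and $\delta$ in line 1, the rounded point satisfies exactly the same equations $u_{ij}\beta_i=p_j$ and $\beta_i=1$ as $(\mathbf p^*,\boldsymbol\beta^*)$, and $S(\hat{\mathbf p})=S^*$.*

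*Proof.* Call an affine function *relevant* if it is $p_j-u_{ij}\beta_i$, or $1-\beta_i$, or the difference in profit between the endpoints of a trade-off. A relevant function has short coefficients and at most two variables. By Theorem 2, its value at $(\mathbf p^*,\boldsymbol\beta^*)$ has degree at most $m^2$ and polynomial height. By (A1), this value is zero or at least $2^{-\mathrm{poly}}$ in absolute value.

Choose $\delta=2^{-\mathrm{poly}}$ so that within distance $\delta$ all prices stay positive and no nonzero relevant value becomes zero. Choose $M$ so that the rounding preserves all zero relevant values. This proves the first claim.

Suppose $S(\hat{\mathbf p})\not\subseteq S^*$. Let $\mathbf p$ be the first point on the segment from $\mathbf p^*$ to $\hat{\mathbf p}$ at which a corner outside $S^*$ is optimal. By continuity, some corner in $S^*$ is also optimal at $\mathbf p$. So an edge of $S(\mathbf p)$ joins a corner in $S^*$ to a corner outside it. This edge is a trade-off whose profit difference vanishes at $\mathbf p$ but not at $\mathbf p^*$, contrary to the choice of $\delta$.

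Hence $S(\hat{\mathbf p})\subseteq S^*$. Equality follows because all vertices of $S^*$ are equally profitable at $\hat{\mathbf p}$. ∎

**Lemma 6.** *For suitable $M$ and $\delta$ in line 3, we have $\hat{\boldsymbol\xi}_C\in R_C$, and $\boldsymbol\xi_C$ lies in the convex hull of the $\mathbf r^k$.*

*Proof.* The vertices of $R_C$ are short. So $R_C$, and every simplex spanned by its vertices, is described by inequalities with short coefficients. The slack of such an inequality at $\boldsymbol\xi_C$ has polynomial height and lies in the field of class $C$. It is therefore zero or at least $2^{-\mathrm{poly}}$ in absolute value.

Choose $M$ and $\delta$ so that all these slacks have the same sign at $\hat{\boldsymbol\xi}_C$ as at $\boldsymbol\xi_C$. The two points then lie in the same simplices. Since an equilibrium exists, $\boldsymbol\xi_C\in R_C$, and both claims follow. ∎

*Proof of Theorem 3.* By Lemma 5 and (A3), we can compute the direction space of $\mathcal A$ and optimize over $Q$ and each $R_C$. The direction space has a basis whose vectors have the free components as their disjoint supports. This basis is its reduced echelon form, so Gaussian elimination finds the classes.

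Line 3 runs in polynomial time by Lemma 6 and (A3), and it meets the targets of class $C$. By parts 1 and 3 of Theorem 2, $Q$ is a product over the classes. So the assembled allocation lies in $Q$, and it is an equilibrium allocation.

Each allocated quantity is a known affine function of one $\boldsymbol\xi_C$, with short coefficients. It has degree at most $m$ and polynomial height, and it can be approximated by Lemma 3. Hence line 4 runs in polynomial time.

Finally, a bid with $\beta_i^*<1$ always wins. A bid with $\beta_i^*=1$ lies in the pinned class, whose targets are rational. It wins in some equilibrium if and only if $\sum_j x_{ij}$ has a positive maximum over the points of $Q$ that meet those targets. This is a rational linear program. ∎

### 3.4 A Fixed Number of Coupling Terms

The same algorithm handles a few constraints that each involve many goods.

**Theorem 4.** *Fix $k$, and suppose $c(\mathbf y)=\sum_j c_j(y_j)+g(H\mathbf y)$, where $H$ has $k$ rows and the $c_j$ and $g$ are polyhedral convex functions, possibly taking the value $\infty$. Then an exact equilibrium can be computed in polynomial time.*

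*Proof.* Take $\mathbf y$ in the relative interior of $S^*$. Let $J$ be the set of goods $j$ for which $c_j$ is affine around $y_j$. A vector $\mathbf d$ is a direction of $S^*$ exactly when $c$ is affine around $\mathbf y$ along $\mathbf d$. This means that $\mathbf d$ is supported on $J$ and $H\mathbf d$ lies in a certain subspace of $\mathbb R^k$. So the edge equations involve only the prices in $J$, and they leave these prices at most $k$ degrees of freedom.

Form components using only the tight equations $u_{ij}\beta_i=p_j$. Within a component, all coordinates are short multiples of one another. A component with no good in $J$ and no buyer with $\beta_i^*=1$ can be scaled on its own within $\mathcal A$. It satisfies (3) with all $b_i=0$, so its coordinates are short rationals.

The remaining coordinates range over a rational affine space of dimension $k'\le k$. The objective of Lemma 2 is strictly convex on this space, since each price is a multiple of some $\beta_i$. After clearing denominators, its minimizer is a nondegenerate zero of $k'$ polynomials of degree at most $m$ in $k'$ variables. By Bézout's theorem its coordinates generate a field of degree at most $m^k$, and by (A4) they have polynomial height.

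Now run Algorithm 1 with a single class. The proofs above apply with $m^k$ in place of the degree bounds $m$ and $m^2$. ∎

## 4 Hardness for All Other Costs

**Theorem 5.** *Let $c$ be a cost function that is not pairwise. Then PosSLP reduces in polynomial time to Winner for $\mathrm{Arctic}(c)$. Moreover, for every $\ell$ there is an auction in $\mathrm{Arctic}(c)$, of size polynomial in $\ell$, in which some good has a unique equilibrium price whose minimal polynomial has size $\Omega(2^\ell)$.*

The proof has four steps. The first two concern circuits and potentials, and the last two build the auction. Constants in this section may depend on $c$.

### 4.1 Potentials That Evaluate Circuits

**Step 1: layering the program.** Replacing the result $R$ of a straight-line program by $2R-1$, we may assume that it is nonzero. Let the program have $\ell$ instructions.

We turn it into a circuit with variables on levels $0,\dots,2\ell$. Level $0$ holds one variable $o$, the *source*. Every variable $z$ on a level $k\ge1$ is the output of one or two *gates* $g=(a,b,z)$. Here $a$ and $b$ are variables on level $k-1$, possibly equal, and each gate has a sign. The integer values of the variables are

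$$
\nu_o=1,\qquad \nu_z=\sum_{g=(a,b,z)}\operatorname{sgn}(g)\,\nu_a\nu_b .
$$

Each of the levels $1,\dots,\ell$ holds one variable, the square of the previous one. Level $\ell+k$ holds the constant $1$ and the results of the first $k$ instructions. Copies, sums, differences and products are written as $a\cdot1$, $a\cdot1\pm b\cdot1$ and $a\cdot b$. There are $N=O(\ell^2)$ gates, and a variable $\mathrm{out}$ on the last level holds the result.

**Step 2: evaluating the circuit.** Fix $\kappa>0$ and two functions $\Gamma_+,\Gamma_-$ of three arguments, analytic near the origin, such that:

- each is unchanged when any two arguments change sign;
- the product of the three arguments has Taylor coefficient $\mp\kappa$ in $\Gamma_\pm$.

A *circuit potential* is a function

$$
U(\mathbf t)=\sum_z U_z(t_z)+\sum_{g=(a,b,z)}\Gamma_{\operatorname{sgn}(g)}(t_a,t_b,t_z)
$$

with $U_z'(0)=0$ and $|U_z'''|=O(N)$ on a fixed neighborhood of $0$, such that all diagonal entries of the Hessian of $U$ at $\mathbf 0$ equal one number $D=\Theta(N)$.

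**Lemma 7.** *There is $\eta=N^{-O(1)}$ with the following property. Suppose $0<\|\mathbf t\|_\infty\le\eta$ and $\partial U/\partial t_z$ vanishes at $\mathbf t$ for all $z\ne o$. Then $t_{\mathrm{out}}$ has the sign of $\nu_{\mathrm{out}}$, and $|t_{\mathrm{out}}|=O(N)\cdot2^{-2^\ell}$.*

*Proof.* By the symmetry, the three exponents in any Taylor monomial of $\Gamma_\pm$ have the same parity. So for a constant $\gamma_\pm$,

$$
\frac{\partial\Gamma_\pm}{\partial t_z}=\gamma_\pm t_z\mp\kappa t_at_b+O\big((|t_z|+|t_at_b|)(t_a^2+t_b^2+t_z^2)\big),
$$

and likewise for the other two arguments. Put $\mathbf s=(\kappa/D)\mathbf t$. Let $r_k$ be the largest $|s_z|$ on level $k$, with $r_{2\ell+1}=0$.

Let $z$ be on level $k\ge1$. The linear terms of $\partial U/\partial t_z$ add up to $Dt_z$. Multiplying the equation $\partial U/\partial t_z=0$ by $\kappa/D^2$ gives

$$
\Big|s_z-\sum_{g=(a,b,z)}\operatorname{sgn}(g)s_as_b\Big|\le K\big(r_k^2+r_kr_{k-1}^2+r_kr_{k+1}+r_{k-1}^4\big),
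$$

where $1\le K\le N^{O(1)}$. The term $r_kr_{k+1}$ is the feedback from the gates that use $z$ as an input.

Choose $\eta$ so that $Kr_k\le1/100$ for all $k$. Then $r_k\le2r_{k-1}^2+0.03\,r_k+0.01\,r_{k-1}^2$, so $r_k\le3r_{k-1}^2$ on every level $k\ge1$. In particular $r_{k+1}\le r_k$. Substituting back bounds the error by $22Kr_{k-1}^4$. Thus

$$
r_k\le3r_{k-1}^2,\qquad \Big|s_z-\sum_{g=(a,b,z)}\operatorname{sgn}(g)s_as_b\Big|\le r_{k-1}^3. \tag{4}
$$

Since $\mathbf t\ne\mathbf 0$, the first inequality gives $s_o\ne0$. The second then shows that the variables on levels $1,\dots,\ell$ are positive. Let $\varepsilon$ be the value of $\mathbf s$ on level $\ell$. Then $0<\varepsilon\le(3/100)^{2^\ell}$.

Put $X_k=3^{2^k-1}$, so that $X_{k+1}=3X_k^2$. By induction, the variables on level $\ell+k$ satisfy

$$
|\nu_z|\le X_k,\qquad |s_z|\le X_k\varepsilon^{2^k}\le\varepsilon .
$$

This gives the bound on $|t_{\mathrm{out}}|$. Let $E_k$ be the largest value of $|s_z\varepsilon^{-2^k}-\nu_z|$ on level $\ell+k$. Then $E_0=0$, and (4) gives

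$$
E_{k+1}\le4X_kE_k+\varepsilon X_k^2 .
$$

By induction $E_k\le2^k\varepsilon X_k$. Hence $E_\ell\le2^\ell(9/100)^{2^\ell}<1$. As $\nu_{\mathrm{out}}$ is a nonzero integer, $s_{\mathrm{out}}$ has its sign. ∎

### 4.2 Building the Auction

**Step 3: linear equations from a trade-off.** Let $[\mathbf y^0,\mathbf y^1]=S(\mathbf p^\circ)$ be a trade-off of $c$ that involves goods $1,2,3$, and possibly others. We may take $\mathbf p^\circ>\mathbf 0$ rational. Let $\bar{\mathbf y}$ be the midpoint of the segment, and put

$$
w_j=p_j^\circ(y_j^1-y_j^0)\ne0\quad(j=1,2,3),\qquad \mu=1+\max_j p_j^\circ\bar y_j .
$$

A *network* has a set of nodes $v$, each with a real variable $t_v$, and a *ground* $\bot$ with $t_\bot=0$. It also has a list of *junctions* $(v_1,v_2,v_3)$, each of which imposes

$$
w_1t_{v_1}+w_2t_{v_2}+w_3t_{v_3}=0 .
$$

Write these equations as $W\mathbf t=\mathbf 0$. Each node has a rational weight $m_v\ge\mu(1+\deg v)$, where $\deg v$ counts its occurrences in junctions. One node $o$ is distinguished. With $\psi(t)=t-\log(1+t)$ and $0<h<1/4$, consider

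$$
\min\ \sum_v m_v\psi(t_v)-ht_o\quad\text{subject to}\quad W\mathbf t=\mathbf 0. \tag{5}
$$

Since $\psi(t)\ge\min\{t^2,|t|\}/4$, a minimizer exists, and it is unique by strict convexity. Its objective value is at most $0$, so $\psi(t_v)\le h|t_o|$ for all $v$. Applying this first to $v=o$ gives $\|\mathbf t\|_\infty\le4h$.

**Lemma 8.** *Given a network and a sufficiently small $h=2^{-\mathrm{poly}}$, one can construct in polynomial time an auction in $\mathrm{Arctic}(c)$ that has a designated good for each node $v$. In every equilibrium this good has price $1+t_v$, where $\mathbf t$ solves (5).*

*Proof.* The auction has the following parts.

- Each junction $(v_1,v_2,v_3)$ gets a block with cost $c$ and *reference prices* $\mathbf p^\circ$. Its good $j\le3$ is attached to $v_j$. Its other goods are attached to the ground.
- Each good $j$ attached to the ground gets a buyer who wants only that good. Her value is $p_j^\circ$, and her budget exceeds $p_j^\circ\max\{y_j^0,y_j^1\}$.
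- Each node $v$ gets a designated good in fixed supply, with zero cost and reference price $1$. This good is attached to $v$.
- Each node $v$ gets a buyer with budget $m_v$. She values the goods attached to $v$ at twice their reference prices, and all others at $0$.

Choose the supply of the designated good so that the goods attached to $v$ are worth $m_v-h_v$ at reference prices when each block supplies $\bar{\mathbf y}$. Here $h_o=h$, and $h_v=0$ otherwise. The lower bound on $m_v$ makes this supply positive.

We exhibit an equilibrium. Price each good attached to $v$ at $1+t_v$ times its reference price. In each block, the junction equation says that $\mathbf y^0$ and $\mathbf y^1$ are equally profitable. For small $h$ the other corners remain less profitable. So the block of junction $e$ may supply $\bar{\mathbf y}+\tau_e(\mathbf y^1-\mathbf y^0)$ for any $|\tau_e|\le1/2$.

Give each good to the only buyer who values it. The buyers at the ground are indifferent and can afford what they receive. Buyer $v$ has bang per buck $2/(1+t_v)>1$ on all her goods. She demands her bundle exactly when it exhausts her budget:

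$$
(1+t_v)\big(m_v-h_v+(W^{\mathsf T}\boldsymbol\tau)_v\big)=m_v,
\qquad\text{that is,}\qquad
m_v\psi'(t_v)-h_v+(W^{\mathsf T}\boldsymbol\tau)_v=0 .
$$

These are the Lagrange conditions of (5), so they have a solution $\boldsymbol\tau$. By Cramer's rule and $\|\mathbf t\|_\infty\le4h$, they have one with $\|\boldsymbol\tau\|_\infty\le2^{\mathrm{poly}}h$, where the factor does not depend on $h$. For small $h$ this is at most $1/2$, and we have an equilibrium.

By Lemma 1, every equilibrium has $\beta_v^*=(1+t_v)/2$. The designated good is always sold to buyer $v$, so its price is $2\beta_v^*=1+t_v$. ∎

**Step 4: a network for the circuit.** Start with one node for each circuit variable. Every junction below introduces exactly one new node. The solutions of $W\mathbf t=\mathbf 0$ are therefore parametrized freely by the circuit variables.

For each variable $z$, add new nodes $v,v',\bar z$ and the junctions $(z,v,\bot)$, $(\bot,v,v')$ and $(\bar z,\bot,v')$. They give

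$$
t_{\bar z}=\Big(-\frac{w_3}{w_1}\Big)\Big(-\frac{w_2}{w_3}\Big)\Big(-\frac{w_1}{w_2}\Big)t_z=-t_z .
$$

Write $z^{+1}=z$ and $z^{-1}=\bar z$. Give the three new nodes their least allowed weights, which are $O(N)$.

For each gate $g=(a,b,z)$, fix a sign $\chi_g$ and take the four vectors $\boldsymbol\sigma\in\{\pm1\}^3$ with $\sigma_1\sigma_2\sigma_3=\chi_g$. For each of them, add new nodes $v,v'$ of weight $3\mu$ and the junctions $(a^{\sigma_1},b^{\sigma_2},v)$ and $(v,z^{\sigma_3},v')$. Then $t_v$ depends only on $\sigma_1t_a$ and $\sigma_2t_b$, and

$$
t_{v'}=\lambda_1\sigma_1t_a+\lambda_2\sigma_2t_b+\lambda_3\sigma_3t_z
$$

for nonzero constants $\lambda_1,\lambda_2,\lambda_3$.

View the contribution of these eight nodes to (5) as a function of three separate arguments $t_a,t_b,t_z$. Changing the signs of two arguments permutes the four vectors $\boldsymbol\sigma$, so it leaves this function unchanged. Since $\psi(t)=t^2/2-t^3/3+\cdots$, the coefficient of $t_at_bt_z$ is $-24\mu\lambda_1\lambda_2\lambda_3\chi_g$. Put $\kappa=24\mu|\lambda_1\lambda_2\lambda_3|$, and choose $\chi_g$ so that this coefficient is $-\operatorname{sgn}(g)\kappa$.

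It remains to choose the weights of the circuit variables. The other nodes contribute $O(N)$ to each diagonal entry of the Hessian at $\mathbf 0$, and $\deg z=O(N)$. Let $D$ be a large constant multiple of $N$, and choose each $m_z$ so that the diagonal entry of $z$ is exactly $D$. These weights are allowed. Now $\sum_v m_v\psi(t_v)$, as a function of the circuit variables, is a circuit potential $U$.

*Proof of Theorem 5.* Apply Lemma 8 to this network with $4h\le\eta$. The minimizer of (5) satisfies $\nabla U=h\mathbf e^o$. It is therefore nonzero and meets the hypotheses of Lemma 7. Let $j$ be the designated good of the node $\overline{\mathrm{out}}$. Its price is $1-t_{\mathrm{out}}$, which is below $1$ if $\nu_{\mathrm{out}}>0$ and above $1$ otherwise.

Add one more bid, with budget $1$ and value $1$ for good $j$ only.

**Case 1:** $\nu_{\mathrm{out}}>0$. An equilibrium in which the new bid receives nothing would be an equilibrium of the old auction. It would have $p_j<1$, and then the new bid would demand a positive amount. So the new bid wins in every equilibrium.

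**Case 2:** $\nu_{\mathrm{out}}<0$. The old equilibrium remains an equilibrium. By Lemma 1, every equilibrium has $p_j\ge2\beta^*_{\overline{\mathrm{out}}}>1$. So the new bid never wins.

For the last claim, let the minimal polynomial $P$ of $1-t_{\mathrm{out}}$ have degree $d$ and coefficients at most $H$ in absolute value. Since $t_{\mathrm{out}}\ne0$, the integer $P(1)$ is nonzero. By the mean value theorem, $1\le|P(1)|\le d^2\,2^dH\,|t_{\mathrm{out}}|$. Lemma 7 now gives $d+\log H=\Omega(2^\ell)$. ∎

## 5 The Matching Upper Bound

**Theorem 6.** *For explicit cost functions, Winner can be decided in polynomial time with a PosSLP oracle. So can any rational linear inequality in $\boldsymbol\beta^*$.*

We use three known results. An *operation* is an exact addition, subtraction, multiplication, division or comparison of rationals.

- Polynomially many operations can be simulated in polynomial time with a PosSLP oracle, however long the numbers become (Allender et al., 2009).
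- A linear program can be solved with a number of operations polynomial in the encoding length of its constraint matrix alone (Tardos, 1986).
- The same holds for $\min\{\sum_j(\tfrac12q_jz_j^2+d_jz_j):A\mathbf z=\mathbf b,\ \mathbf z\ge\mathbf 0\}$ with $\mathbf q\ge\mathbf 0$. The number of operations does not depend on $\mathbf q$, $\mathbf d$ or $\mathbf b$ (Cui, Li and Miao, 2026).

*Proof of Theorem 6.* **Step 1: Newton iteration.** Let $\phi(\boldsymbol\beta)=-\sum_i m_i\log\beta_i$. Let $\Psi(\boldsymbol\beta)$ equal $\Pi(\mathbf p(\boldsymbol\beta))$ on the box $[\beta_{\min},1]^B$ and $\infty$ outside it. Given $\boldsymbol\beta$ in the box, let $\boldsymbol\beta^+$ minimize $\Psi$ plus the second-order Taylor polynomial of $\phi$ at $\boldsymbol\beta$. By linear programming duality,

$$
\Pi(\mathbf p)=\min\{\mathbf b\cdot\boldsymbol\lambda:\ \boldsymbol\lambda\ge\mathbf 0,\ A^{\mathsf T}\boldsymbol\lambda=\mathbf p,\ A'^{\mathsf T}\boldsymbol\lambda=-\mathbf d\}.
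$$

Together with the constraints of (2), this makes the computation of $\boldsymbol\beta^+$ a separable convex quadratic program. Its constraint matrix does not depend on $\boldsymbol\beta$, so it takes polynomially many operations.

Write $H=\nabla^2\phi(\boldsymbol\beta)$ and $\boldsymbol\Delta=\boldsymbol\beta^+-\boldsymbol\beta^*$. The optimality conditions are

$$
-\nabla\phi(\boldsymbol\beta)-H(\boldsymbol\beta^+-\boldsymbol\beta)\in\partial\Psi(\boldsymbol\beta^+),\qquad -\nabla\phi(\boldsymbol\beta^*)\in\partial\Psi(\boldsymbol\beta^*).
$$

Since $\partial\Psi$ is monotone,

$$
\boldsymbol\Delta\cdot H\boldsymbol\Delta\le\big(\nabla\phi(\boldsymbol\beta^*)-\nabla\phi(\boldsymbol\beta)-H(\boldsymbol\beta^*-\boldsymbol\beta)\big)\cdot\boldsymbol\Delta .
$$

Taylor's theorem then gives $\|\boldsymbol\beta^+-\boldsymbol\beta^*\|\le K\|\boldsymbol\beta-\boldsymbol\beta^*\|^2$, where $K=\max_i m_i/(\beta_{\min}^3\min_i m_i)\le2^{\mathrm{poly}}$. Start within $1/(2K)$ of $\boldsymbol\beta^*$, using Lemma 3. After $s$ iterations the error is at most $2^{-2^s}$.

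**Step 2: allocations.** For $\boldsymbol\xi\ge\mathbf 0$, consider the feasible and bounded linear program

$$
\min\ c\Big(\sum_i\mathbf x_i\Big)+\sum_i r_i\quad\text{subject to}\quad\mathbf u_i\cdot\mathbf x_i+r_i=\xi_i,\quad\mathbf x,\mathbf r\ge\mathbf 0 .
$$

When $\xi_i=\xi_i^*=m_i/\beta_i^*$ for all $i$, its objective is at least

$$
\mathbf p^*\cdot\sum_i\mathbf x_i-\Pi(\mathbf p^*)+\sum_i\beta_i^*r_i\ \ge\ \sum_i m_i-\Pi(\mathbf p^*).
$$

Equality holds throughout exactly for the equilibrium allocations, so these are its optimal solutions.

For the given bid $i$, let $V(\boldsymbol\xi)$ be the maximum of $\sum_j x_{ij}$ over the optimal solutions. Winner asks whether $V(\boldsymbol\xi^*)>0$. Two runs of Tardos's algorithm evaluate $V$ at a rational point. The optimal set is $2^{\mathrm{poly}}$-Lipschitz in the right-hand side (Schrijver, 1986, Theorem 10.5), and hence so is $V$. By Step 1, we can approximate $V(\boldsymbol\xi^*)$ to within $2^{-2^s}$ with a number of operations polynomial in $L$ and $s$.

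**Step 3: separation.** The equilibrium conditions form a system of quadratic equations and linear inequalities of polynomial size. By (A4) and (A1), $V(\boldsymbol\xi^*)$ is zero or at least $2^{-2^{\mathrm{poly}}}$. The same holds for the absolute value of any short affine function of $\boldsymbol\beta^*$. So a polynomial $s$ determines these signs. ∎

This completes the proof of Theorem 1.

### 5.1 Leontief Fisher Markets

In a Leontief Fisher market, good $j$ has supply $b_j$, and buyer $i$ needs $a_{ij}$ units of it per unit of utility. The equilibrium utilities $y_i$ solve the Eisenberg–Gale program

$$
\max\Big\{\sum_i m_i\log y_i:\ \sum_i a_{ij}y_i\le b_j\text{ for all }j\Big\},
$$

which also defines proportional fairness and weighted Nash bargaining over this polytope. The equilibrium prices minimize $\mathbf b\cdot\boldsymbol\pi-\sum_i m_i\log(\mathbf a_i\cdot\boldsymbol\pi)$ over $\boldsymbol\pi\ge\mathbf 0$, and $y_i=m_i/(\mathbf a_i\cdot\boldsymbol\pi)$.

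**Theorem 7.** *Deciding whether one buyer has higher equilibrium utility than another in a Leontief Fisher market is PosSLP-complete.*

*Proof.* Let $M=\sum_i m_i$. For membership, form an Arctic auction with one good per buyer and zero cost on the polytope above. Let buyer $i$ want only good $i$, with a value $u>M\max_{i,j}a_{ij}/b_j$. Since $\mathbf b\cdot\boldsymbol\pi=M$, the prices $p_i=\mathbf a_i\cdot\boldsymbol\pi$ are below $u$, and they support $\mathbf y$ as an equilibrium. So $y_i=m_i/(u\beta_i^*)$, and Theorem 6 applies.

For hardness, take the circuit of Step 1 in Section 4. We give each buyer a linear form $f_i(\mathbf t)$.

- Each variable $z$ has two buyers, with forms $\pm t_z$ and a common budget $m_z\ge1$.
- Each gate $g=(a,b,z)$ has four buyers of budget $1$. Their forms are $\sigma_1t_a+\sigma_2t_b+\sigma_3t_z$ with $\sigma_1\sigma_2\sigma_3=\operatorname{sgn}(g)$.

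Choose the $m_z$ to equalize the diagonal of the Hessian, as in Step 4. Then $U(\mathbf t)=-\sum_i m_i\log(1+f_i(\mathbf t))$ is a circuit potential with $\kappa=8$. Also $U(\mathbf t)\ge\|\mathbf t\|_2^2$, because the gate terms are nonnegative and $-\log(1-t^2)\ge t^2$.

Consider the simplex whose vertices $\mathbf q^j$ are $-\mathbf 1/4$ and the points $\mathbf e^z/4$. Its barycenter is $\mathbf 0$. Create one good for each vertex, with

$$
a_{ij}=1+f_i(\mathbf q^j)\ge\tfrac14,\qquad b_j=M-hq^j_o .
$$

Write a nonzero price vector as $\rho>0$ times the barycentric coordinates of a point $\mathbf t$ of the simplex. The price objective becomes $\rho(M-ht_o)-M\log\rho+U(\mathbf t)$. After minimizing over $\rho$, it equals

$$
M+M\log(1-ht_o/M)+U(\mathbf t).
$$

For small $h>0$, the minimizer is nonzero and has $\|\mathbf t\|_2\le2h$. Take $h=N^{-O(1)}$ so small that this point is interior and $2h\le\eta$. Lemma 7 then applies. The buyer with form $-t_{\mathrm{out}}$ has higher utility than the buyer with form $t_{\mathrm{out}}$ exactly when $\nu_{\mathrm{out}}>0$. ∎

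## 6 Discussion

Exact computation in the Arctic auction extends well beyond rational equilibria. A designer may offer the seller any substitutes cost, or a fixed number of arbitrary linear limits on top of separable costs, and still clear the auction exactly in polynomial time. Once a three-good trade-off can be repeated, exact clearing is as hard as general exact arithmetic. The bound on the size of prices is unconditional, while the separation for Winner assumes that PosSLP is not in P. Neither result prevents approximating prices to high precision.

Our algorithm uses the ellipsoid method and is only weakly polynomial. We do not know whether pairwise costs admit a combinatorial or strongly polynomial algorithm. The classification also leaves open curved constraints, such as a bound on the variance of the debt portfolio.

## References

- E. Allender, P. Bürgisser, J. Kjeldgaard-Pedersen and P. B. Miltersen. On the complexity of numerical analysis. *SIAM J. Comput.*, 2009.
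- E. Baldwin and P. Klemperer. Understanding preferences: "demand types", and the existence of equilibrium with indivisibilities. *Econometrica*, 2019.
- E. Baldwin, P. Klemperer and E. Lock. Solving the Arctic product-mix auction. arXiv:2609.36346, 2026.
- S. Basu, R. Pollack and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. Springer, 2006.
- E. Bombieri and W. Gubler. *Heights in Diophantine Geometry*. Cambridge University Press, 2006.
- L. Chen, Y. Ye and J. Zhang. A note on equilibrium pricing as convex optimization. *WINE*, 2007.
- B. Codenotti and K. Varadarajan. Efficient computation of equilibrium prices for markets with Leontief utilities. *ICALP*, 2004.
- R. Cole, N. Devanur, V. Gkatzelis, K. Jain, T. Mai, V. V. Vazirani and S. Yazdanbod. Convex program duality, Fisher markets, and Nash social welfare. *EC*, 2017.
- B. Cui, H. Li and X. Miao. Extending Tardos's theorem to separable convex quadratic programming. arXiv:2610.07465, 2026.
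- N. Devanur and R. Kannan. Market equilibria in polynomial time for fixed number of goods or agents. *FOCS*, 2008.
- E. Eisenberg and D. Gale. Consensus of subjective probabilities: the pari-mutuel method. *Ann. Math. Statist.*, 1959.
- K. Etessami, A. Stewart and M. Yannakakis. Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars. *STOC*, 2012.
- K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.*, 2010.
- S. Fujishige, K. Makino, T. Takabatake and K. Kashiwabara. Polybasic polyhedra: structure of polyhedra with edge vectors of support size at most 2. *Discrete Math.*, 2004.
- J. Garg, E. Lock and V. V. Vazirani. Efficiently restructuring sovereign debt via Arctic auctions with convex costs. arXiv:2606.09631, 2026.
- J. Garg, R. Mehta, V. V. Vazirani and S. Yazdanbod. Settling the complexity of Leontief and PLC exchange markets under exact and approximate equilibria. *STOC*, 2017.
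- J. Garg, S. Taherijam and V. V. Vazirani. A strongly polynomial algorithm for Arctic auctions. arXiv:2604.24756, 2026.
- M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- K. Jain. A polynomial time algorithm for computing an Arrow–Debreu market equilibrium for linear utilities. *SIAM J. Comput.*, 2007.
- K. Jain and V. V. Vazirani. Eisenberg–Gale markets: algorithms and game-theoretic properties. *Games Econom. Behav.*, 2010.
- R. Kannan, A. K. Lenstra and L. Lovász. Polynomial factorization and nonrandomness of bits of algebraic and some transcendental numbers. *Math. Comp.*, 1988.
- P. Klemperer. Product-mix auctions. Nuffield College working paper, 2018.
- T. Miltzow and R. F. Schmiermann. On classifying continuous constraint satisfaction problems. *FOCS*, 2021.
- K. Murota. *Discrete Convex Analysis*. SIAM, 2003.
- A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
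- S. Tarasov and M. Vyalyi. Semidefinite programming and arithmetic circuit evaluation. *Discrete Appl. Math.*, 2008.
- É. Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. *Oper. Res.*, 1986.
- P. Tiwari. A problem that is easier to solve on the unit-cost algebraic RAM. *J. Complexity*, 1992.
- T. Willems. An auction-based sovereign debt restructuring mechanism. International Monetary Fund, 2021.

## Appendix A: Algebraic and Polyhedral Background

**(A1) Heights.** The height $\mathrm{ht}(\alpha)$ of an algebraic number is its absolute logarithmic Weil height. It is unchanged by inversion. The height of a sum or product of two numbers is at most the sum of their heights plus $\log2$. A root of a nonzero integer polynomial with coefficients bounded by $H$ has height at most $\log(2H)$. If $\alpha$ has degree $d$, the coefficients of its minimal polynomial are bounded by $(2e^{\mathrm{ht}(\alpha)})^d$, and either $\alpha=0$ or $|\alpha|\ge e^{-d\,\mathrm{ht}(\alpha)}$. See Bombieri and Gubler (2006, Chapter 1).

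**(A2) Recovering algebraic numbers.** Suppose the minimal polynomial of $\alpha$ has degree at most $d$ and coefficients bounded by $H$. It can be computed from an approximation of $\alpha$, with both the precision and the running time polynomial in $d$ and $\log H$ (Kannan, Lenstra and Lovász, 1988).

**(A3) Polyhedra given by oracles.** For rational polyhedra with a known bound on vertex or facet size, optimization and separation are polynomially equivalent. Polynomial-time optimization is therefore preserved under intersections and under rational affine images and preimages. It allows one to compute the affine hull, and to write a rational point of a polytope as a convex combination of affinely independent vertices.

Also, given $\mathbf z\in\mathbb Q^d$ and $0<\varepsilon<1$, one can find in polynomial time an integer $1\le q\le2^{d^2}\varepsilon^{-d}$ and $\mathbf w\in\mathbb Z^d$ with $\|q\mathbf z-\mathbf w\|_\infty\le\varepsilon$. See Grötschel, Lovász and Schrijver (1988, Chapters 5 and 6).

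**(A4) Quantifier elimination.** Let a subset of $\mathbb R$ be defined by an existential formula in $k$ real variables, using integer polynomials of degree at most $d\ge2$ with $b$-bit coefficients. Each boundary point of this set is a root of a nonzero integer polynomial of degree $d^{O(k)}$ whose coefficients have $b\,d^{O(k)}$ bits (Basu, Pollack and Roy, 2006, Chapter 14).
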